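\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\overline{\mathbb{H}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RC}{\mathcal{C}}
\newcommand{\RZ}{\mathcal{Z}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\comb}{comb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\title[Radial limits under a growth restriction]{Radial limits of analytic functions of prescribed growth}
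\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded analytic function in the unit disk has radial limits almost everywhere, and they are almost everywhere non-zero unless the function is trivial. Both statements fail as soon as any growth is allowed. We determine what remains of them in the class of functions satisfying $|f(z)| \leq C M(1-|z|)$, where $M$ is an arbitrary unbounded monotone majorant. We characterize the sets which occur as the exact set of existence of finite radial limits of such a function, and the sets on which a non-trivial such function can have radial limit zero. Both answers are expressed by a porosity condition with gauge $h(\ell) = \inf_{t>0} (t + \ell \log\log M(t))$. For the Bergman spaces and the Korenblum class the gauge is $\ell \log\log(1/\ell)$, which is smaller than the Beurling--Carleson gauge. As an application we describe the sets of radial continuity of arbitrary analytic functions, a problem going back to Herzog and Piranian. The main step is the construction of multipliers which are close to $1$ inside the disk, small on a given part of a closed set, and bounded by $1$ on every radius ending in that closed set.
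\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $f$ be analytic in the unit disk $\D$. We attach to it two subsets of the unit circle $\T$:
\begin{align*}
\RC(f) &:= \{ \zeta \in \T : \lim_{r \to 1} f(r\zeta) \text{ exists and is finite} \}, \\
\RZ(f) &:= \{ \zeta \in \T : \lim_{r \to 1} f(r\zeta) = 0 \}.
\end{align*}
Following Herzog and Piranian \cite{HP}, we call $\RC(f)$ the \emph{set of radial continuity} of $f$. It is the set on which the Taylor series of $f$ is Abel summable.

If $f \not\equiv 0$ is bounded, then $\T \setminus \RC(f)$ is a null set by Fatou's theorem, and $\RZ(f)$ is a null set by the theorem of F. and M. Riesz. Both theorems have converses, due to Kolesnikov and Privalov respectively, which we recall in Section~\ref{S:Bounded}.

The picture changes completely for unbounded functions, however slowly they grow. MacLane \cite{Mac} constructed functions of arbitrarily slow growth with $\RC(f) = \varnothing$. Barth and Schneider \cite{BaS} showed that the Riesz theorem fails at every rate of growth. Kahane and Katznelson \cite{KK} showed that every measurable function is almost everywhere the radial limit of a function of arbitrarily slow growth. Thus the measures of $\RC(f)$ and $\RZ(f)$ carry no information about the growth of $f$. We will see that the geometry of these sets does, and we will find exactly what restrictions it obeys.

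\subsection{The two questions}
A \emph{majorant} is a non-increasing function $M:(0,\infty) \to [e^e, \infty)$ such that $M(t) \to \infty$ as $t \to 0$. No regularity is assumed, and the lower bound $e^e$ is only a normalization. Let $\A_M$ be the Banach space of analytic functions in $\D$ with
\[ \|f\|_M := \sup_{z \in \D} \frac{|f(z)|}{M(1-|z|)} < \infty. \]

\smallskip
\noindent\textbf{Question 1.} Which sets are equal to $\RC(f)$ for some $f \in \A_M$?

\smallskip
\noindent\textbf{Question 2.} Which sets $E$ are \emph{radial uniqueness sets} for $\A_M$, in the sense that $f \in \A_M$ and $E \subset \RZ(f)$ force $f \equiv 0$?

\smallskip
To our knowledge, neither question has been answered for any majorant, or for any Bergman space. We answer both in general.

\subsection{The core of a closed set}
We write $|S|$ for the outer arclength measure of $S \subset \T$, $d$ for the arclength distance on $\T$, and $J(c,r) := \{\zeta \in \T : d(\zeta,c) < r\}$. The \emph{gauge} of the majorant $M$ is
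\begin{equation}\label{E:Gauge}
h(\ell) := \inf_{t > 0} \big( t + \ell \log\log M(t) \big), \quad \ell > 0.
\end{equation}
Let $K \subset \T$ be closed and non-empty. The components of $\T \setminus K$ are the \emph{gaps} of $K$. If $I$ is a gap with midpoint $c_I$, then we call $J(c_I, h(|I|))$ the \emph{shadow} of $I$. We set
\begin{align*}
\core(K) &:= \{ \zeta \in K : \zeta \text{ lies in the shadows of only finitely many gaps} \}, \\
\res(K) &:= K \setminus \core(K),
\end{align*}
and $\core(\varnothing) := \varnothing$. These are Borel sets which depend on $M$ through $h$. The residual set $\res(K)$ consists of the points at which $K$ is porous with respect to the gauge $h$.

\subsection{Main results}
The first theorem says that a trace of Fatou's theorem survives on cores, and that apart from the Borel class there is no other restriction on $\RC(f)$.

\begin{mainthm}\label{T:A}
Let $M$ be a majorant and $E \subset \T$. There exists $f \in \A_M$ with $\RC(f) = E$ if and only if $E$ is of type $F_{\sigma\delta}$ and there are closed sets $K_1 \subset K_2 \subset \ldots$ such that
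\[ E \subset \bigcup_n K_n \quad \text{and} \quad |\core(K_n) \setminus E| = 0 \text{ for all } n. \]
\end{mainthm}

The answer to the second question has the same form. Here $E$ need not be measurable.

\begin{mainthm}\label{T:B}
Let $M$ be a majorant and $E \subset \T$. There exists $f \in \A_M$, $f \not\equiv 0$, with radial limit zero at every point of $E$ if and only if there are closed sets $K_1 \subset K_2 \subset \ldots$ such that
\[ E \subset \bigcup_n K_n \quad \text{and} \quad |\core(K_n) \cap E| = 0 \text{ for all } n. \]
\end{mainthm}

For closed sets $E$ the covering can be replaced by an intrinsic condition (Proposition~\ref{P:Closed}). For instance, a symmetric Cantor set of positive measure is a radial uniqueness set for $\A_M$ exactly when $\sum_I h(|I|) < \infty$, where the sum runs over its gaps (Proposition~\ref{P:Cantor}).

Let $\A^{-\beta}$ be the class of analytic functions with $|f(z)| = O((1-|z|)^{-\beta})$, and let $\A^{-\infty} = \bigcup_{\beta > 0} \A^{-\beta}$ be the Korenblum class. Since the gauge depends on $M$ only through $\log \log M$, all these classes behave alike.

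\begin{cor*}
Theorems~\ref{T:A} and~\ref{T:B} hold with the gauge
\[ h(\ell) = \ell \log\log (100/\ell) \]
when $\A_M$ is replaced by any class $\mathcal{X}$ satisfying $\A^{-\beta} \subset \mathcal{X} \subset \A^{-\infty}$ for some $\beta > 0$. In particular, they hold for every standard weighted Bergman space $A^p_\alpha$, $0 < p < \infty$, $\alpha > -1$.
\end{cor*}

\subsection{Earlier work and comments}

\subsubsection{Bounded functions}\label{S:Bounded}
We use two known results to dispose of null sets.

\begin{thm*}[\textbf{Kolesnikov} \cite{Kol}]
If $N \subset \T$ is of type $G_{\delta\sigma}$ and $|N| = 0$, then there is a bounded analytic function $b$ in $\D$ with $\RC(b) = \T \setminus N$.
\end{thm*}

\begin{thm*}[\textbf{Privalov}, see \cite{LP, Pri}]
If $|N| = 0$, then there is a bounded analytic function $b \not\equiv 0$ in $\D$ with $N \subset \RZ(b)$.
\end{thm*}

If one formally puts $\core(K) = K$ in Theorems~\ref{T:A} and~\ref{T:B}, their conditions reduce to the ones for bounded functions. What is new here is the treatment of sets of positive measure.

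\subsubsection{Radial uniqueness}
Lusin and Privalov \cite{LP} proved that a set which is both metrically dense and of second category in some arc is a radial uniqueness set for the class of all analytic functions. Berman \cite{Ber} proved a converse. Theorem~\ref{T:B} covers all growth rates between the bounded case and this unrestricted one. The Phragm\'en--Lindel\"of theorems of Dahlberg \cite{Dah} and of Berman and Cohn \cite{BC} also involve a growth restriction, but concern radial information given outside a small exceptional set. Rates of radial growth and decay in the Korenblum class are studied in \cite{BLMT}.

\subsubsection{Simultaneous approximation}
Functions which are close to $1$ inside the disk and small on a large boundary set, assembled from pieces attached to short arcs, are the basic tool in Khrushchev's work \cite{Khr} and in its weighted extension by Malman \cite[Section 3]{Mal}. Proposition~\ref{P:Multiplier} follows this scheme. The words \emph{core} and \emph{residual} are borrowed from \cite{Mal}, although our sets are different.

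For Bergman spaces, that theory is governed by the Beurling--Carleson gauge $\ell \log(1/\ell)$. Our multipliers must in addition stay bounded along whole radii, and this changes both the construction and the gauge. In our problem $\ell \log (1/\ell)$ belongs to the much larger majorants $M(t) \simeq \exp(t^{-\beta})$.

\subsection{An application to the problem of Herzog and Piranian}
Herzog and Piranian \cite{HP} proved that every $F_\sigma$ set is the set of radial continuity of some analytic function, while every set of radial continuity is of type $F_{\sigma\delta}$. They left open which sets in between occur. We know of no earlier solution outside the bounded case. Letting $M$ vary in Theorem~\ref{T:A} gives the following answer, whose necessity part is the category argument of Lusin and Privalov.

\begin{mainthm}\label{T:C}
A set $E \subset \T$ equals $\RC(f)$ for some analytic function $f$ in $\D$ if and only if $E$ is of type $F_{\sigma\delta}$ and there is an open set $U \subset \T$, possibly empty, such that $|U \setminus E| = 0$ and $E \setminus U$ is of first category.
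\end{mainthm}

\subsection{Plan of the paper}
Section~\ref{S:Core} collects properties of the gauge and the core. The necessity parts of Theorems~\ref{T:A} and~\ref{T:B} are proved in Section~\ref{S:Necessity}. The multipliers are constructed in Section~\ref{S:Multiplier} and applied in Section~\ref{S:Sufficiency} to prove sufficiency. Section~\ref{S:Consequences} contains the proofs of the corollary and of Theorem~\ref{T:C}, and the results on closed sets. A classical entire function is recalled in Appendix~\ref{S:Appendix}.

Throughout, $\dist$ is the Euclidean distance, $A(\D)$ is the algebra of functions analytic in $\D$ and continuous in $\cD$, and in the proofs $C$ denotes absolute constants.

\section{Properties of the gauge and the core}\label{S:Core}

\subsection{The gauge}
Considering separately $t \geq s$ and $t < s$ in \eqref{E:Gauge}, we get
\begin{equation}\label{E:GaugeBounds}
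\min\big(s, \ell \log\log M(s)\big) \leq h(\ell) \leq s + \ell \log\log M(s), \quad s > 0.
\end{equation}
It follows that
\begin{equation}\label{E:GaugeLimits}
h(\ell) \to 0 \quad \text{and} \quad h(\ell)/\ell \to \infty \quad \text{as } \ell \to 0.
\end{equation}
It is also clear that $h$ is non-decreasing and that $h(\ell) \geq \ell$.

\subsection{Rescaling the shadows}
The following lemma is due to Cassels \cite{Cas}. It shows that replacing $h$ by a function comparable to it near $0$ changes the core only by a null set.

\begin{lem}\label{L:Cassels}
Let $c_j \in \T$, $r_j > 0$, $r_j \to 0$ and $0 < a < 1$. Almost every point which lies in infinitely many of the arcs $J(c_j,r_j)$ lies in infinitely many of the arcs $J(c_j, a r_j)$.
\end{lem}

\begin{proof}
Let $S_N$ be the set of points which lie in infinitely many $J(c_j,r_j)$, but in no $J(c_j,ar_j)$ with $j \geq N$. If $\zeta \in S_N$, then for infinitely many $j$ the arc $J(\zeta, 2r_j)$ contains $J(c_j,ar_j)$, which is disjoint from $S_N$. So $\zeta$ is not a density point of $S_N$. Hence $|S_N| = 0$ for all $N$.
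\end{proof}

\subsection{Locality and monotonicity}
Any sequence of distinct gaps whose shadows contain $\zeta$ converges to $\zeta$, by \eqref{E:GaugeLimits}. Consequently the core is \emph{local}: if two closed sets coincide near $\zeta$, then $\zeta$ belongs to both cores or to neither. Comparing $K$ with $\T$, we see that
\begin{equation}\label{E:Interior}
\inter K \subset \core(K).
\end{equation}

\begin{lem}\label{L:Monotone}
Let $P$ and $K$ be closed, and let $V$ be an open arc with $P \cap V \subset K$. Then almost every point of $\core(P) \cap V$ belongs to $\core(K)$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:Cassels}, it suffices to consider $\zeta \in P \cap V$ which is not an endpoint of a gap of $P$, and lies in $J(c_I, 2h(|I|))$ for only finitely many gaps $I$ of $P$. Suppose that $\zeta$ lies in the shadows of infinitely many gaps $I'$ of $K$. These converge to $\zeta$, so all but finitely many lie in $V$. Each of the latter is contained in a gap $I$ of $P$, and
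\[ d(\zeta,c_I) < h(|I'|) + |I|/2 \leq 2h(|I|). \]
So they lie in finitely many gaps of $P$, all at a positive distance from $\zeta$. This is a contradiction.
\end{proof}

\section{Angular limits on the core}\label{S:Necessity}

\subsection{The goal}
For a closed set $K \subset \T$, let
\[ \comb(K) := \{ r\zeta : 0 \leq r < 1, \ \zeta \in K \}. \]

\begin{prop}[\textbf{Fatou and Riesz theorems on the core}]\label{P:Fatou}
Suppose that $f \in \A_M$ is bounded on $\comb(K)$. Then $f$ has a finite angular limit at almost every point of $\core(K)$. If $f \not\equiv 0$, then this limit is non-zero almost everywhere on $\core(K)$.
\end{prop}

We rely on two classical facts about an arbitrary analytic function $f$ in $\D$ (see \cite[Chapter 8]{CL}). By Plessner's theorem, at almost every $\zeta \in \T$ either $f$ has a finite angular limit, or $f$ is unbounded in every truncated Stolz angle at $\zeta$, however narrow. By the Lusin--Privalov theorem, $f \equiv 0$ if $f$ has angular limit zero on a set of positive measure.

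\subsection{An estimate above a gap}

\begin{proof}[Proof of Proposition~\ref{P:Fatou}]
We may assume that $f \not\equiv 0$, $\|f\|_M \leq 1$, and $|f| \leq 1$ on $\comb(K)$. The function $u(x,y) = \log|f(e^{ix-y})|$ is subharmonic for $y > 0$. We claim that if $I$ is a gap of length $\ell$ with $h(\ell) < 1/4$, then
\begin{equation}\label{E:AboveGap}
u(x,y) \leq 2 \quad \text{whenever } e^{ix} \in I, \ y \geq 4h(\ell).
\end{equation}
After a rotation, $I = \{e^{ix} : |x| < \ell/2\}$. Choose $t>0$ such that $t + \ell \log L \leq 2h(\ell)$, where $L = \log M(t)$. Then $t < 1/2$, so $1 - e^{-y} \geq t$ for $y \geq 2t$. Hence $u \leq L$ in the half-strip $\{|x| \leq \ell/2, \ y \geq 2t\}$. On its vertical sides $u \leq 0$, because the endpoints of $I$ belong to $K$. The harmonic function
\[ v(x,y) = 2L\, e^{-(y-2t)/\ell} \cos(x/\ell) \]
is positive in the half-strip and at least $L$ on its base. Since $u - v$ is bounded above, the maximum principle gives $u \leq v$. Finally $v \leq 2$ for $y \geq 2t + \ell \log L$, and $2t + \ell \log L \leq 4h(\ell)$. This proves \eqref{E:AboveGap}.

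Let $\zeta = e^{ix_0} \in \core(K)$ be a point which is not an endpoint of a gap. Call a gap $I$ exceptional if its shadow contains $\zeta$ or if $h(|I|) \geq 1/4$. There are finitely many such gaps, all at a positive distance from $\zeta$. Let $|x - x_0| \leq y/8$, with $y$ so small that $e^{ix}$ lies in no exceptional gap. If $e^{ix} \in K$, then $u(x,y) \leq 0$. Otherwise $e^{ix}$ lies in a non-exceptional gap $I$, and
\[ y \geq 8|x-x_0| \geq 8\big(h(|I|) - |I|/2\big) \geq 4h(|I|), \]
so $u(x,y) \leq 2$. Thus $f$ is bounded in a truncated Stolz angle at $\zeta$, and the two classical theorems finish the proof.
\end{proof}

\subsection{Necessity in Theorems~\ref{T:A} and~\ref{T:B}}
Let $f \in \A_M$. By Cauchy's criterion,
\[ \RC(f) = \bigcap_k \bigcup_n \big\{ \zeta : |f(r\zeta) - f(r'\zeta)| \leq 1/k \text{ for all } r,r' \in [1-1/n,1) \big\}, \]
which is of type $F_{\sigma\delta}$. The sets $K_n = \{ \zeta \in \T : \sup_{r<1} |f(r\zeta)| \leq n\}$ are closed, increase with $n$, and cover $\RC(f)$. Proposition~\ref{P:Fatou} gives $|\core(K_n) \setminus \RC(f)| = 0$, and also $|\core(K_n) \cap \RZ(f)| = 0$ if $f \not\equiv 0$. \qed

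\section{Multipliers which are small on the residual set}\label{S:Multiplier}

\subsection{The goal}
Set
\[ W(z) := \exp \sqrt{\log M(1-|z|)}, \quad z \in \D. \]
Note that $1 \leq W(z) \leq M(1-|z|)$, and that $W(z) \leq M(1-|z|)^\gamma$ near $\T$ for any fixed $\gamma > 0$.

\begin{prop}[\textbf{Multiplier construction}]\label{P:Multiplier}
Let $X \subset K \subset \T$ be closed sets with $|X \cap \core(K)| = 0$, and let $\epsilon, \delta \in (0,1)$. There exists $F \in A(\D)$ such that
\begin{enumerate}[(i)]
\item $|F| \leq 1$ on $\comb(K)$,
\item $|F| \leq \epsilon$ on $X$,
\item $|F(z) - 1| \leq \epsilon$ if $z \in \cD$ and $\dist(z,X) \geq \delta$,
\item $|F| \leq W$ in $\D$.
\end{enumerate}
\end{prop}

The function $F$ will be a product of factors attached to gaps. Each factor exceeds $1$ in modulus only in a tall thin box above its gap, and is small on an arc which is much longer than the gap but much shorter than the height of the box.

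\subsection{A building block in the half-plane}
Let $\HH$ be the upper half-plane and $\Sigma = \{ s : \Re s > 0, \ |\Im s| < \pi\}$. We need an entire function $\Psi$ satisfying
\begin{equation}\label{E:Psi}
\big|\Psi(s) - 1_\Sigma(s) \exp(e^s)\big| \leq \frac{C}{1+|s|}, \quad s \in \mathbb{C},
\end{equation}
see Appendix~\ref{S:Appendix}. The idea is to start with a function which has the right size but a jump across a vertical slit, and to remove the jump by solving a $\bar\partial$-equation with the help of $\Psi$. This is a version of the quantitative pole-shifting method of Keldysh (see \cite{Gai}).

\begin{lem}\label{L:Block}
For each $\rho \in (0,1)$ there is $\lambda_0(\rho) \in (0,1)$ with the following property. Let $0 < \lambda < \lambda_0(\rho)$ and
\[ B = \{ w \in \cH : |\Re w| < \lambda/2, \ \Im w < 2 \}. \]
Then there is a function $g$, continuous in $\cH$ and analytic in $\HH$, such that
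\begin{enumerate}[(a)]
\item $|g| \leq 1$ on $\cH \setminus B$,
\item $|g(w) - 1| \leq 6\rho/|w|$ for $|w| \geq 4$,
\item $|g(x)| \leq x^2/\rho + \rho$ for real $x$ with $|x| \geq \lambda/2$,
\item $|g| \leq \exp(e^{13/\lambda})$ on $\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The function with a jump.} Let $\psi(w) = \sqrt{w^2+1}$ be the branch which is continuous on $\cH \setminus [0,i]$ and has $\Im \psi \geq 0$. Then $\psi(x) = \sqrt{1+x^2}$ for $x > 0$. Put
\[ p(w) = \frac{i\rho}{\psi(w) - 1 + i\rho}. \]
Since $\Re (1/p) = 1 + (\Im \psi)/\rho \geq 1$, we have $|p| \leq 1$ and $\Re p \geq |p|^2$. Hence $|1-p|^2 \leq 1 - |p|^2$. Moreover $|\psi(w)| \leq 1+|w|$, so $|p(w)| \geq \rho/(3+3|w|)$. Therefore
\begin{equation}\label{E:Slack}
|1 - p(w)| \leq 1 - \frac{\rho^2}{18(1+|w|)^2}.
\end{equation}
Using $|\psi - 1 + i\rho| \geq \max(|\psi - 1|, \rho)$ and $|\psi(w)| \geq |w|-1$, we also get
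\begin{equation}\label{E:pBounds}
|p(w)| \leq \frac{2\rho}{|w|} \quad (|w| \geq 4), \qquad |1-p(x)| \leq \frac{x^2}{2\rho} \quad (x > 0).
\end{equation}

\emph{The weight.} Let $Q(w) = \Psi(s)$, where $s = (2\pi/\lambda)(2+iw)$. For $w \in \cH$ we have $s \in \Sigma$ exactly when $w \in B$, and $|s| \geq |w-2i|$. So \eqref{E:Psi} gives
\begin{equation}\label{E:QBounds}
|Q(w)| \leq \frac{C}{1+|w|} \text{ on } \cH \setminus B, \qquad |Q| \leq \exp(e^{4\pi/\lambda}) + C \text{ on } \cH.
\end{equation}
On the rectangle $\Pi = \{ |\Re w| \leq \lambda/8, \ 0 \leq \Im w \leq 3/2\} \subset B$ we have $\Re s \geq \pi/\lambda$ and $|\Im s| \leq \pi/4$. Hence, for small $\lambda$,
\[ |Q| \geq \exp\big(e^{\pi/\lambda}/\sqrt{2}\big) - C \geq \lambda^{-2} \quad \text{on } \Pi. \]

\emph{Removing the jump.} Choose a smooth function $\chi$ with $0 \leq \chi \leq 1$ and $|\nabla \chi| \leq C/\lambda$, which vanishes near $[0,i]$ and equals $1$ on $\cH \setminus \Pi$. We interpret $\chi p$ and $p\,\bar\partial\chi$ as zero on $[0,i]$. Let $\omega = p\, \bar\partial \chi / Q$ on $\Pi$ and $\omega = 0$ elsewhere. Then $|\omega| \leq C\lambda$, and $\omega$ is supported in $\{|w| \leq 2\}$. The Cauchy transform
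\[ v(w) = \frac{1}{\pi} \int_\Pi \frac{\omega(\xi)}{w - \xi} \, dA(\xi) \]
is continuous, solves $\bar\partial v = \omega$ in the sense of distributions, and satisfies $|v(w)| \leq C\lambda/(1+|w|)$. Thus $q := \chi p - Qv$ is continuous in $\cH$ and analytic in $\HH$. By \eqref{E:QBounds}, if $\lambda_0(\rho)$ is small enough, then
\[ |q(w) - p(w)| \leq \frac{C\lambda}{(1+|w|)^2} \leq \frac{\rho^2}{18(1+|w|)^2}, \quad w \in \cH \setminus B. \]
Set $g_0 = 1-q$. Then $|g_0| \leq 1$ on $\cH \setminus B$ by \eqref{E:Slack}. Since $B \subset \{|w| < 3\}$, \eqref{E:pBounds} gives $|g_0(w) - 1| \leq 3\rho/|w|$ for $|w| \geq 4$, and $|g_0(x)| \leq x^2/\rho + \rho$ for $x \geq \lambda/2$. For small $\lambda$ we have also $|g_0| \leq 2 + |Q| \leq 2\exp(e^{4\pi/\lambda})$ on $\cH$. As $B$ is symmetric and $4\pi < 13$, the function $g(w) = g_0(w)\overline{g_0(-\overline{w})}$ has all four properties when $\lambda_0(\rho)$ is small.
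\end{proof}

\subsection{The factor attached to a gap}
For a gap $I$ we set
\begin{align*}
Y_I &:= h(|I|)/55, \qquad J_I := J(c_I, \rho^{3/4}Y_I), \\
T_I &:= \{ z = r\zeta : \zeta \in I, \ 0 < r \leq 1, \ |z - c_I| < 3Y_I \}.
\end{align*}
The boxes $T_I$ are pairwise disjoint and do not meet $K \cup \comb(K)$.

\begin{lem}\label{L:Gap}
Let $\rho \in (0,1)$. If $|I|$ is small enough, depending on $\rho$ and $M$, then there is $G_I \in A(\D)$ such that
\begin{enumerate}[(a)]
\item $|G_I| \leq 1$ on $\cD \setminus T_I$,
\item $|G_I(z) - 1| \leq 6\rho Y_I/|z-c_I|$ if $|z - c_I| \geq 4Y_I$,
\item $|G_I| \leq 5\sqrt{\rho}$ on $J_I \setminus I$,
\item $|G_I| \leq W$ in $\D$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $c_I = 1$, and write $\ell = |I|$, $Y = Y_I$ and $\lambda = \ell/(2Y)$. By \eqref{E:GaugeLimits}, we have $Y < 1/2$ and $\lambda < \lambda_0(\rho)$ when $\ell$ is small. With $g$ from Lemma~\ref{L:Block}, put
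\[ G_I(z) = g\big(w(z)/Y\big), \qquad w(z) = 2i\,\frac{1-z}{1+z}, \]
and $G_I(-1) = 1$. Then $G_I \in A(\D)$, and (b) follows from $|w(z)| \geq |1-z|$.

Suppose that $w(z) = x+iy$ and $w(z)/Y \in B$. Then $|x| < \ell/4$, $0 \leq y < 1$, and $|1-z| \leq |w(z)| < 3Y$. Since $z = (2-y+ix)/(2+y-ix)$, we have $z \neq 0$ and
\[ |\arg z| \leq \frac{|x|}{2-y} + \frac{|x|}{2+y} \leq \frac{4|x|}{3} < \frac{\ell}{2}. \]
So $z \in T_I$, which proves (a).

If $e^{i\theta} \in J_I \setminus I$, then $\ell/2 \leq |\theta| < \rho^{3/4}Y$. The number $w(e^{i\theta}) = 2\tan(\theta/2)$ has modulus between $|\theta|$ and $2|\theta|$. Hence $|G_I(e^{i\theta})| \leq 4\rho^{3/2}/\rho + \rho \leq 5\sqrt{\rho}$, which is (c).

It remains to check (d) for $z \in T_I \cap \D$, where $1-|z| < 3Y$. By \eqref{E:Gauge}, $55Y = h(\ell) \leq 3Y + \ell \log\log M(3Y)$. Therefore
\[ \frac{13}{\lambda} = \frac{26Y}{\ell} \leq \frac12 \log\log M(3Y) \leq \frac12 \log\log M(1-|z|), \]
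and (d) follows from Lemma~\ref{L:Block}(d).
\end{proof}

\subsection{Assembling the factors}

\begin{proof}[Proof of Proposition~\ref{P:Multiplier}]
If $X$ is empty, take $F = 1$. Otherwise choose $\rho, \eta \in (0,1)$ so small that
\[ 5\sqrt{\rho} \leq \epsilon, \qquad \frac{12\pi\rho^{1/4}}{\delta} \leq \frac{\epsilon}{2}, \qquad \frac{\eta \log(1/\epsilon)}{\delta} \leq \frac{\epsilon}{2}. \]
Almost every point of $X$ lies in infinitely many shadows, and hence, by Lemma~\ref{L:Cassels}, in infinitely many of the arcs $J_I$. The lengths of these arcs tend to zero. Consider only those gaps for which Lemma~\ref{L:Gap} applies, $4Y_I \leq \delta/2$, and $J_I$ meets $X$. By Vitali's covering theorem, there is a finite family $\mathcal{I}$ of such gaps for which the arcs $J_I$ are pairwise disjoint and the compact set
\[ X' = X \setminus \bigcup_{I \in \mathcal{I}} J_I \]
has measure less than $\eta$. Take a smooth function $\varphi : \T \to [0,1]$ which equals $1$ on $X'$, is supported within distance $\delta/2$ of $X$, and has integral less than $\eta$. The outer function
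\[ O(z) = \exp\Big( -\frac{\log(1/\epsilon)}{2\pi} \int_\T \frac{\zeta+z}{\zeta-z}\, \varphi(\zeta) \, |d\zeta| \Big) \]
belongs to $A(\D)$, is bounded by $1$, and has modulus $\epsilon$ on $X'$. We set
\[ F = O \prod_{I \in \mathcal{I}} G_I. \]
On $K \cup \comb(K)$ every factor is bounded by $1$, and at each point of $X$ some factor is bounded by $\epsilon$. This gives (i) and (ii). The boxes $T_I$ are disjoint, so at any point at most one factor exceeds $1$ in modulus. This gives (iv).

Now let $\dist(z,X) \geq \delta$. For $I \in \mathcal{I}$ we have $\dist(c_I,X) \leq Y_I$, so $|z - c_I| \geq \delta/2 \geq 4Y_I$. Thus all factors are bounded by $1$ at $z$. Disjointness of the arcs $J_I$ gives $\sum_{\mathcal{I}} \rho^{3/4}Y_I \leq \pi$, and so
\begin{align*}
|F(z) - 1| &\leq |O(z) - 1| + \sum_{I \in \mathcal{I}} |G_I(z) - 1| \\
&\leq \frac{\eta\log(1/\epsilon)}{\delta} + \frac{12\rho}{\delta} \sum_{I \in \mathcal{I}} Y_I \leq \epsilon. \qedhere
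\end{align*}
\end{proof}

\section{Functions with prescribed radial behaviour}\label{S:Sufficiency}

\subsection{Sufficiency in Theorem~\ref{T:B}}
Let $K_n$ be as in the theorem. Choose compact sets $X_n \subset \res(K_n)$ with $|\res(K_n) \setminus X_n| < 2^{-n}$. Almost every point of $E$ lies in $\res(K_n)$ for all large $n$. By the Borel--Cantelli lemma there is a null set $N$ such that every point of $E \setminus N$ lies in $X_n$ for all large $n$.

Choose $\delta_n \in (0,2^{-n})$ with $\log M(\delta_n) \geq 4^n$. Let $F_n$ be given by Proposition~\ref{P:Multiplier} for $X_n \subset K_n$, $\epsilon = 2^{-n}$ and $\delta = \delta_n$. By (iii), the product $f_0 = \prod_n F_n$ converges locally uniformly in $\D$, and $f_0(0) \neq 0$. Using (iii) when $1-|z| \geq \delta_n$ and (iv) otherwise, we obtain
\[ |F_n(z)| \leq (1+2^{-n}) M(1-|z|)^{2^{-n}}, \quad z \in \D. \]
Hence $f_0 \in \A_M$.

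Let $\zeta \in K_m$. All factors $F_n$ with $n \geq m$ are bounded by $1$ on $\comb(K_m)$, so
\[ |f_0(r\zeta)| \leq |F_n(r\zeta)| \prod_{k < m} \|F_k\|_\infty, \quad n \geq m, \ 0 \leq r < 1. \]
Thus $f_0$ is bounded on every radius ending in $E$. By (ii), it tends to zero along every radius ending in $E \setminus N$. If $b$ is the function which Privalov's theorem provides for $N$, then $f = bf_0$ is a non-zero element of $\A_M$ with $E \subset \RZ(f)$. \qed

\subsection{Sufficiency in Theorem~\ref{T:A}}
Let $E$ and $K_n$ be as in the theorem, and put $K_\infty = \bigcup_n K_n$. We may assume that all $K_n$ are non-empty: if $E \neq \varnothing$ we discard the empty ones, and if $E = \varnothing$ we let all $K_n$ be one and the same point.

\subsubsection{A reduction}
By inner regularity, there are pairwise disjoint compact sets $X_1, X_2, \ldots$, some possibly empty, which are contained in $K_\infty \setminus E$, cover almost all of it, and each lie in some $K_n$. Fix $m(j) \geq j$ with $X_j \subset K_{m(j)}$. Since $X_j$ is disjoint from $E$, the hypothesis gives
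\begin{equation}\label{E:XjResidual}
|X_j \cap \core(K_{m(j)})| = 0.
\end{equation}
We will construct $f_0 \in \A_M$ with
\begin{equation}\label{E:Target}
\RC(f_0) = K_\infty \setminus \bigcup_j X_j.
\end{equation}
This is enough. Indeed, $E \subset \RC(f_0)$, and the null set
\[ N = \RC(f_0) \setminus E = K_\infty \cap \Big(\T \setminus \bigcup_j X_j\Big) \cap (\T \setminus E) \]
is the intersection of three sets of type $G_{\delta\sigma}$, hence of that type itself. Kolesnikov's theorem gives a bounded $b$ with $\RC(b) = \T \setminus N$. Both $f_0$ and $b$ have finite radial limits on $E$, and exactly one of them does at each point outside $E$. So $\RC(f_0+b) = E$.

\subsubsection{The series}
For $n \geq 1$ and $k \geq 0$, let
\[ A_{n,k} = \{ \zeta \in \T : 2^{-k} \leq \dist(\zeta,K_n) \leq 2^{1-k} \}. \]
These sets are compact, and $\bigcup_k A_{n,k} = \T \setminus K_n$. Our series will have a term of the \emph{first kind} for each pair $(j,k)$ with $j,k \geq 1$, and a term of the \emph{second kind} for each pair $(n,k)$ with $n \geq 1$, $k \geq 0$. Enumerate all terms by $s = 1,2,\ldots$, in such a way that the index $s(j,k)$ of a term of the first kind increases with $k$ for fixed $j$. To the term $s$ we attach a set $S_s$ and a coefficient $a_s$:
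\begin{align*}
\text{first kind:} &\quad S_s = X_j, \quad a_s = (-1)^k 2^{-j}; \\
\text{second kind:} &\quad S_s = A_{n,k}, \quad a_s = 1.
\end{align*}

We choose inductively a decreasing sequence $\delta_s \in (0,2^{-s})$ and functions $u_s \in A(\D)$. Given $u_1, \ldots, u_{s-1}$, take $\delta_s$ so small that
\begin{align}
\sum_{i < s} |u_i(z) - u_i(z')| &\leq 2^{-s} && \text{if } z,z' \in \cD, \ |z-z'| \leq \delta_s, \label{E:Equicont} \\
2W(z) &\leq 2^{-s} M(1-|z|) && \text{if } 1-|z| < \delta_s. \label{E:WSmall}
\end{align}
For the term $(n,k)$ of the second kind we also require $\delta_s \leq 2^{-k-1}$. Next we choose $u_s$ with the following properties:
\begin{enumerate}[(U1)]
\item $|u_s(z)| \leq 2^{-s}$ if $\dist(z,S_s) \geq \delta_s$;
\item $|u_s| \geq 1 - 2^{-s}$ on $S_s$;
\item $|u_s| \leq 2W$ in $\D$;
\item if $s = s(j,k)$, then $|u_s - 1| \leq 2^{-s}$ on $X_j$ and $|u_s| \leq 2$ on $\comb(K_{m(j)})$.
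\end{enumerate}
If $S_s$ is empty, take $u_s = 0$. Otherwise, for a term of the first kind take $u_s = 1-F$, where $F$ comes from Proposition~\ref{P:Multiplier} with $X_j \subset K_{m(j)}$, $\epsilon = 2^{-s}$ and $\delta = \delta_s$. The proposition applies by \eqref{E:XjResidual}. For a term of the second kind, let $O \in A(\D)$ be an outer function whose modulus on $\T$ is smooth, lies in $[2^{-s-1},1]$, equals $1$ on $S_s$, and equals $2^{-s-1}$ at distance at least $\delta_s$ from $S_s$. Then $u_s(z) = z^\nu O(z)$ works for a large integer $\nu$.

By (U1), (U3) and \eqref{E:WSmall}, we have $\|u_s\|_M \leq 2^{-s}$. So the series
\[ f_0 := \sum_s a_s u_s \]
converges absolutely in $\A_M$. We verify \eqref{E:Target}.

\subsubsection{Points of divergence}
Let $\zeta \in S_s$, $z = (1-\delta_s)\zeta$ and $z' = (1-\delta_{s+1})\zeta$. The terms with $i < s$ contribute at most $2^{-s}$ to $|f_0(z') - f_0(z)|$, by \eqref{E:Equicont}. The terms with $i > s$ contribute at most $2 \cdot 2^{-s}$, by (U1). Also $|u_s(z)| \leq 2^{-s}$ by (U1), while $|u_s(z')| \geq 1 - 2\cdot 2^{-s}$ by (U2) and \eqref{E:Equicont} at step $s+1$. Altogether,
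\[ |f_0(z') - f_0(z)| \geq |a_s| - 6 \cdot 2^{-s}. \]
A point of $X_j$ lies in $S_s$ for infinitely many $s$ with $|a_s| = 2^{-j}$. A point outside $K_\infty$ lies in $S_s$ for infinitely many $s$ with $a_s = 1$. So $f_0$ has no finite radial limit at any of these points.

\subsubsection{Points of convergence}
Let $\zeta \in K_m \setminus \bigcup_j X_j$. We first treat the terms of the second kind. If $\zeta \in K_n$, which is the case for $n \geq m$, then $\dist(\zeta,A_{n,k}) \geq 2^{-k}$ for all $k$. If $\zeta \notin K_n$, the same holds for all large $k$. Since $|r\zeta - \xi| \geq |\zeta - \xi|/2$ for $\xi \in \T$, property (U1) shows that all but finitely many terms of the second kind satisfy $|u_s| \leq 2^{-s}$ on the whole segment $[0,\zeta]$. Their sum therefore has a finite radial limit at $\zeta$.

The terms of the first kind add up to $\sum_j 2^{-j} f_j$, where
\[ f_j = \sum_{k \geq 1} (-1)^k u_{s(j,k)}. \]
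The segment $[0,\zeta]$ is disjoint from the compact set $X_j$. So this series converges uniformly on it, by (U1), and $f_j$ has a finite radial limit at $\zeta$. We claim that
\begin{equation}\label{E:fjBound}
|f_j| \leq 5 \quad \text{on } \comb(K_{m(j)}).
\end{equation}
We may assume that $X_j \neq \varnothing$. Let $z \in \comb(K_{m(j)})$, let $\xi$ be a nearest point of $X_j$, and let $\kappa \geq 0$ be the number of indices $k$ with $\delta_{s(j,k)} > |z - \xi|$. Write $s = s(j,k)$.
\begin{itemize}
\item If $k > \kappa$, then $|u_s(z)| \leq 2^{-s}$ by (U1).
\item If $k = \kappa$, then $|u_s(z)| \leq 2$ by (U4).
\item If $k < \kappa$, then $|z - \xi| < \delta_{s(j,\kappa)} \leq \delta_{s+1}$. So $|u_s(z) - 1| \leq 2\cdot 2^{-s}$ by \eqref{E:Equicont} and (U4).
\end{itemize}
Since $|\sum_{k<\kappa} (-1)^k| \leq 1$, we get $|f_j(z)| \leq 1 + 2 + 2\sum_s 2^{-s} = 5$, as claimed.

For $j \geq m$ we have $\zeta \in K_{m(j)}$. By \eqref{E:fjBound}, the series $\sum_j 2^{-j}f_j$ converges uniformly on $[0,\zeta)$, and so it has a finite radial limit at $\zeta$. This proves \eqref{E:Target} and Theorem~\ref{T:A}. \qed

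\section{Consequences and examples}\label{S:Consequences}

\subsection{Proof of the corollary}
We have $\A^{-\beta} = \A_M$ for $M(t) = e^e\max(1,t^{-\beta})$. Taking $s = \sqrt{\ell}$ in the lower bound of \eqref{E:GaugeBounds} and $s = \ell$ in the upper bound, we see that $h(\ell) \sim \ell\log\log(1/\ell)$ as $\ell \to 0$, for every $\beta > 0$. By Lemma~\ref{L:Cassels}, the conditions in Theorems~\ref{T:A} and~\ref{T:B} do not depend on $\beta$ and agree with those for the stated gauge. So they are sufficient for each $\A^{-\beta}$ and necessary for $\A^{-\infty}$. Finally, $\A^{-\beta} \subset A^p_\alpha \subset \A^{-(2+\alpha)/p}$ when $\beta p < 1+\alpha$. \qed

\subsection{Proof of Theorem~\ref{T:C}}
Every analytic function in $\D$ belongs to some $\A_M$. If $E = \RC(f)$, take the sets $K_n$ from Theorem~\ref{T:A} and let $U = \bigcup_n \inter K_n$. Then $|U \setminus E| = 0$ by \eqref{E:Interior}, and $E \setminus U \subset \bigcup_n \partial K_n$ is of first category.

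Conversely, write $U$ as an increasing union of closed sets $B_n$, and cover $E \setminus U$ by an increasing sequence of closed nowhere dense sets $N_n$. The sets $K_n = B_n \cup N_n$ cover $E$, and $\inter K_n \subset B_n \subset U$. By Theorem~\ref{T:A}, it suffices to find a majorant for which every set $\core(K_n) \setminus \inter K_n$ is countable.

Let $L_n$ be the compact set of accumulation points of the midpoints of the gaps of $K_n$. Every point of $\partial K_n \setminus L_n$ is an endpoint of a gap. For each $k$ and each $n \leq k$, compactness gives finitely many gaps $I$ of $K_n$, all shorter than $1/k$, such that the arcs $J(c_I,1/k)$ cover $L_n$. Let $\ell_k > 0$ be a lower bound for the lengths of all gaps chosen at step $k$. Take a majorant with $\log\log M(1/k) \geq 1/\ell_k$ for all $k$. By \eqref{E:GaugeBounds}, the gaps chosen at step $k$ satisfy $h(|I|) \geq 1/k$. Thus every point of $L_n$ lies in the shadows of arbitrarily short gaps of $K_n$, and so $L_n \subset \res(K_n)$. \qed

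\subsection{Closed sets}

\begin{prop}\label{P:Closed}
A closed set $E$ is a radial uniqueness set for $\A_M$ if and only if it contains a non-empty closed set $P$ such that $|\core(P) \cap V| > 0$ for every open arc $V$ which meets $P$.
\end{prop}

\begin{proof}
Suppose that $P$ exists, and that closed sets $K_n$ cover $E$. By Baire's theorem, $\varnothing \neq P \cap V \subset K_n$ for some $n$ and some open arc $V$. Lemma~\ref{L:Monotone} gives $|\core(K_n) \cap E| > 0$, so $E$ is a uniqueness set by Theorem~\ref{T:B}.

Suppose that no such $P$ exists. Let $P_0 = E$, let $P_{\alpha+1}$ be the support of arclength measure restricted to $\core(P_\alpha)$, and take intersections at limit ordinals. This decreasing family of closed sets stabilizes at a countable ordinal, and by assumption it stabilizes at the empty set. Hence
\[ E = \bigcup_{i \geq 1} (P_{\alpha_i} \cap H_i) \]
for suitable ordinals $\alpha_i$ and closed arcs $H_i$ disjoint from $P_{\alpha_i+1}$. Let $K_n$ be the union of the first $n$ of these sets. Suppose that $\zeta \in \core(K_n)$ is not an endpoint of any $H_i$, and let $\alpha = \min\{\alpha_i : i \leq n, \ \zeta \in H_i\}$. Then $K_n$ coincides with $P_\alpha$ near $\zeta$. By locality, $\zeta$ lies in the null set $\core(P_\alpha) \setminus P_{\alpha+1}$. So $|\core(K_n)| = 0$, and by Theorem~\ref{T:B} the set $E$ is not a uniqueness set.
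\end{proof}

The multipliers also decide when the radial limits in the Kahane--Katznelson theorem can be attained uniformly on a given set. Without a growth restriction, interpolation of this kind on nowhere dense closed sets goes back to Bagemihl and Seidel \cite{BS}.

\begin{prop}
Let $K$ be closed. Every continuous function on $K$ is the uniform limit of $f(r\zeta)$, as $r \to 1$, for some $f \in \A_M$ if and only if $|\core(K)| = 0$.
\end{prop}

\begin{proof}
Any such $f$ is bounded on $\comb(K)$. If $|\core(K)| > 0$, then by Proposition~\ref{P:Fatou} no non-zero continuous function vanishing on a subset of $\core(K)$ of positive measure is a limit of this kind.

Let $|\core(K)| = 0$, so that $K \neq \T$. Given a continuous $\varphi$ on $K$ with $|\varphi| \leq 1$, Mergelyan's theorem provides a polynomial $p$ with $|p - \varphi| \leq 1/4$ on $K$. Choose $\delta$ so that $|p| \leq 2$ within distance $\delta$ of $K$, and $\epsilon$ so that $\epsilon|p| \leq 1/4$ on $\cD$. With $F$ from Proposition~\ref{P:Multiplier} for $X = K$, the function $u = p(1-F) \in A(\D)$ satisfies $|u - \varphi| \leq 1/2$ on $K$, $|u| \leq 4$ on $\comb(K)$, and $\|u\|_M \leq 4$. Repeat this with $2(\varphi - u)$, and so on. We get a series $\sum_{k \geq 0} 2^{-k}u_k$ which converges in $\A_M$ and uniformly on $K \cup \comb(K)$, and whose sum on $K$ is $\varphi$.
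\end{proof}

\subsection{Cantor sets}
Start with a proper closed arc. At stage $n \geq 1$, remove a concentric open arc of length $\ell_n$ from each of the $2^{n-1}$ arcs present, leaving $2^n$ arcs of stage $n$. The limit set $K$ is a \emph{symmetric Cantor set}.

\begin{prop}\label{P:Cantor}
Let $K$ be a symmetric Cantor set with $|K| > 0$.
\begin{enumerate}[(i)]
\item If $\sum_n 2^n h(\ell_n) < \infty$, then $K$ is a radial uniqueness set for $\A_M$, and no dense $G_\delta$ subset of $K$ of measure zero equals $\RC(f)$ with $f \in \A_M$.
\item If $\sum_n 2^n h(\ell_n) = \infty$, then $K$ is not a radial uniqueness set for $\A_M$, and every $F_{\sigma\delta}$ subset of $K$ equals $\RC(f)$ for some $f \in \A_M$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), $|\res(K)| = 0$ by the Borel--Cantelli lemma. Every open arc meeting $K$ does so in positive measure, so Proposition~\ref{P:Closed} applies with $P = K$. If closed sets $K_n$ cover a dense $G_\delta$ subset of $K$, then Baire's theorem and Lemma~\ref{L:Monotone} show that some $\core(K_n)$ has positive measure. The second claim now follows from Theorem~\ref{T:A}.

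In case (ii) it suffices to show that $|\core(K)| = 0$, since we may then take $K_n = K$ in both theorems. Code $\zeta \in K$ by digits $\omega_n \in \{0,1\}$, which record on which side of the gap of stage $n$ it lies. Under normalized arclength $\mathbb{P}$ on $K$ the digits are independent and fair, and so are the indicators $\eta_n$ of the events $\omega_{n+1} \neq \omega_n$. Let $k_n \geq 1$ be the least integer with $4\pi 2^{-n-k_n} < h(\ell_n)$, and let
\[ D_n = \{ \eta_n = 1, \ \eta_i = 0 \text{ for } n < i < n+k_n \}. \]
A point of $D_n$ lies in an arc of stage $n+k_n$ adjacent to a gap of stage $n$. That arc has length at most $2\pi 2^{-n-k_n}$, so the point lies in the shadow of the gap. Moreover,
\[ \mathbb{P}(D_n) = 2^{-k_n} \geq \min\Big(\frac12, \frac{2^n h(\ell_n)}{8\pi}\Big), \]
so $\sum_n \mathbb{P}(D_n) = \infty$. For $n < m$, the events $D_n$ and $D_m$ are disjoint if $m < n+k_n$, and independent otherwise. Hence the variance of $\sum_{n \leq N} 1_{D_n}$ is at most its mean. By Chebyshev's inequality, almost every point of $K$ lies in infinitely many $D_n$.
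\end{proof}

As an example, let the total length removed at stage $n$ be $c/(n \log^\gamma(n+1))$, where $\gamma > 1$ and $c > 0$ is small. Then $|K| > 0$, and $K$ is not a Beurling--Carleson set for any $\gamma$. It is a radial uniqueness set for the Bergman spaces if and only if $\gamma > 2$.

\appendix

\section{An entire function concentrated in a half-strip}\label{S:Appendix}

The function in \eqref{E:Psi} is classical (see \cite[Part III]{PS}). We recall its construction.

For $a \in \mathbb{R}$ and $b \in (\pi/2, 3\pi/2)$, let $\Sigma_{a,b} = \{\Re s > a, \ |\Im s| < b\}$. Orient its boundary clockwise, and put
\[ \Phi_{a,b}(s) = \frac{1}{2\pi i} \int_{\partial \Sigma_{a,b}} \frac{\exp(e^\xi)}{\xi - s} \, d\xi, \quad s \notin \partial\Sigma_{a,b}. \]
The function $\exp(e^\xi)$ decays doubly exponentially as $\Re \xi \to \infty$, uniformly for $|\Im \xi|$ in compact subsets of $(\pi/2,3\pi/2)$. By Cauchy's theorem, $\Phi_{a,b}(s)$ does not depend on $(a,b)$ as long as $s \notin \overline{\Sigma_{a,b}}$. Since $a$ may be taken arbitrarily large, the common value is an entire function $\Psi$. By the residue theorem, $\Psi(s) = \exp(e^s) + \Phi_{a,b}(s)$ for $s \in \Sigma_{a,b}$.

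Use $(a,b) = (1,3\pi/4)$ for $s \notin \Sigma$, and $(a,b) = (-1,5\pi/4)$ for $s \in \Sigma$. In both cases $|\xi - s| \geq \pi/4$ on the contour, so $1+|s| \leq C(1+|\xi|)|\xi - s|$. Therefore $|\Phi_{a,b}(s)| \leq C/(1+|s|)$, which is \eqref{E:Psi}.

\end{document}
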